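\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pone}{\mathscr P_1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\nuac}{\nu_{\mathrm{ac}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A first-jump proof of exponential ergodicity]
{A first-jump proof of exponential ergodicity for SDEs and McKean--Vlasov processes with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Majka and Wang proved that an SDE with additive L\'evy noise is exponentially ergodic, in total variation and in the $L^1$-Wasserstein distance, when its drift is one-sided Lipschitz and confining and its L\'evy measure overlaps its own small translates. We give a short proof of this theorem. Conditioning on the first jump of a compound Poisson part of the noise yields a local Doeblin condition by induction, and Harris' argument does the rest. No coupling operator or concave distance function is needed. The same formula gives their results on ergodicity and uniform in time propagation of chaos for McKean--Vlasov equations, under a weaker condition on the noise that allows finite L\'evy measures.
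\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Exponential ergodicity of a stochastic differential equation (SDE) with jumps is usually proved in one of two ways. One can verify a local Doeblin condition and apply a Harris-type theorem \cite{Kul,PZ,NR}, or one can construct a coupling that contracts a specially designed distance \cite{Maj,LW,LMW}. Liang, Majka and Wang \cite{LMW} took the second route for the equation
\begin{equation}\label{e:sde}
dX_t=b(X_t)\,dt+dZ_t
\end{equation}
on $\R^d$, where $b$ is measurable and $Z$ is a pure jump L\'evy process with L\'evy measure $\nu$. Their non-degeneracy condition on the noise is expressed through
$$
J(r)=\inf_{|x|\le r}\big(\nu\wedge(\delta_x*\nu)\big)(\R^d),\qquad r>0.
$$
We show that the first route gives their theorem in full generality, with much less work.

Write $\Pone$ for the set of probability measures on $\R^d$ with finite first moment, $W_1$ for the $L^1$-Wasserstein distance, and $\|\sigma\|_{\var}=|\sigma|(\R^d)$. We recall that $(\Pone,W_1)$ is complete and that $W_1(\mu_1,\mu_2)$ is the supremum of $\mu_1(f)-\mu_2(f)$ over $1$-Lipschitz functions $f$; see \cite[Chapter 6]{Vil}. The following is \cite[Theorem 1.1]{LMW}, with the dependence on $x$ made explicit.

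\begin{theorem}\label{t:sde}
Suppose that \eqref{e:sde} has a unique strong solution from each starting point, with transition kernel $P_t$. Assume that for some $K\ge0$ and $\lambda,R_0>0$,
\begin{align}
\langle b(x)-b(y),x-y\rangle&\le K|x-y|^2, && x,y\in\R^d,\label{e:osl}\\
\langle b(x),x\rangle&\le-\lambda|x|^2, && |x|\ge R_0.\label{e:conf}
\end{align}
Assume also that $\int_{\{|z|\ge1\}}|z|\,\nu(dz)<\infty$ and that $J(\kappa_0)>0$ for some $\kappa_0>0$. Then there is a unique invariant probability measure $\pi$, and there are $C,\gamma>0$ such that
$$
\|P_t(x,\cdot)-\pi\|_{\var}+W_1(P_t(x,\cdot),\pi)\le C(1+|x|)e^{-\gamma t},\qquad x\in\R^d,\ t\ge0.
$$
\end{theorem}

The proof in \cite{LMW} rests on the refined basic coupling of Luo and Wang \cite{LW}, which has to be constructed as the solution of an SDE on $\R^{2d}$. Its generator is then estimated, region by region, on approximations of a discontinuous distance built from a concave function and a Lyapunov function, as in \cite{EGZ}. We replace all of this by the first-jump formula \eqref{e:duhamel}, the induction in Lemma \ref{l:doeblin}, and a few lines of Harris' argument, which we include. The only coupling that remains consists in driving two solutions by the same noise.

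The earlier verifications of a Doeblin condition mentioned above do not cover Theorem \ref{t:sde}. Kulik \cite{Kul} uses a stochastic calculus of variations and needs regular coefficients. Peng and Zhang \cite{PZ} assume that $x\mapsto P_t(x,\cdot)$ is continuous in total variation. Nersesyan and Raqu\'epas \cite{NR} treat smooth drifts and (possibly degenerate) compound Poisson noise with a continuous positive jump density.

Several ingredients of our proof are borrowed. Splitting off a compound Poisson process and shifting its jumps is the method of F.-Y.~Wang \cite{FYW}, Schilling and Wang \cite{SW} and J.~Wang \cite{JW} for L\'evy and Ornstein--Uhlenbeck processes. The idea of closing the gap by a bounded amount at each jump comes from \cite{LW}, where it is also shown that $J(\kappa_0)>0$ forces $\nu$ to have an absolutely continuous part. The version of Harris' argument is that of Hairer and Mattingly \cite{HM}, written for measures as in Ca\~nizo and Mischler \cite{CM}.

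\smallskip

The other main results of \cite{LMW} concern the McKean--Vlasov equation
\begin{equation}\label{e:mv}
dX_t=b(X_t,\mu_t)\,dt+dZ_t,\qquad \mu_t=\operatorname{Law}(X_t),
\end{equation}
whose solutions are understood to have locally bounded first moments. These results also follow from the first-jump formula. We denote by $\nuac$ the absolutely continuous part of $\nu$.

When $b(x,\mu)=b_1(x)+\int b_2(x,y)\,\mu(dy)$, the associated particle system is
\begin{equation}\label{e:ps}
dX^i_t=b_1(X^i_t)\,dt+\frac1n\sum_{j=1}^nb_2(X^i_t,X^j_t)\,dt+dZ^i_t,\qquad 1\le i\le n.
\end{equation}
Here the $Z^i$ are independent copies of $Z$, and the $X_0^i$ are i.i.d.\ and independent of the noise. Let $\mu^n_t$ be the common law of the $X^i_t$. \emph{We assume that, for some $K,A,\eta\ge0$ and $\lambda>0$:
\begin{itemize}
\item[(P-i)] $b_1$ is continuous and, for all $x,y\in\R^d$,
\begin{equation}\label{e:infty}
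\langle b_1(x)-b_1(y),x-y\rangle\le\min\{K|x-y|^2,\ A-\lambda|x-y|^2\};
\end{equation}
\item[(P-ii)] $|b_2(x,y)-b_2(x',y')|\le\eta(|x-x'|+|y-y'|)$ for all $x,y,x',y'\in\R^d$;
\item[(P-iii)] $\int_{\{|z|\ge1\}}|z|^2\,\nu(dz)<\infty$ and $\nuac(\R^d)>K$.
\end{itemize}}

\begin{theorem}\label{t:chaos}
Assume {\rm(P-i)--(P-iii)}. Let $\mu_0$ have a finite second moment and let $\mu_0^n\in\Pone$. There are $\eta^*,\gamma>0$, depending only on $K,A,\lambda$ and the law of $Z$, such that for $\eta\le\eta^*$,
$$
W_1(\mu_t,\mu^n_t)\le Ce^{-\gamma t}W_1(\mu_0,\mu^n_0)+Cn^{-1/2},\qquad t\ge0,\ n\ge1,
$$
where $C$ does not depend on $t$, $n$ or $\mu_0^n$.
\end{theorem}

For ergodicity we allow a general drift $b:\R^d\times\Pone\to\R^d$. \emph{We assume that, for some $K,A,\eta\ge0$ and $\lambda>0$:
\begin{itemize}
\item[(E-i)] $b(\cdot,\mu)$ is continuous for each $\mu$, and for all $x,y\in\R^d$ and $\mu,\mu'\in\Pone$,
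$$\langle b(x,\mu)-b(y,\mu'),x-y\rangle\le K|x-y|^2+\eta W_1(\mu,\mu')|x-y|;$$
\item[(E-ii)] $\langle b(x,\delta_0),x\rangle\le A-\lambda|x|^2$ for all $x\in\R^d$;
\item[(E-iii)] $\int_{\{|z|\ge1\}}|z|\,\nu(dz)<\infty$ and $\nuac(\R^d)>K$.
\end{itemize}}

\begin{theorem}\label{t:mv}
Assume {\rm(E-i)--(E-iii)}. There are $\eta^*,C,\gamma>0$, depending only on $K,A,\lambda$ and the law of $Z$, such that for $\eta\le\eta^*$ equation \eqref{e:mv} has a unique invariant measure $\pi$ in $\Pone$, and
$$
W_1(\mu_t,\pi)\le Ce^{-\gamma t}\int(1+|x|)\,\mu_0(dx),\qquad \mu_0\in\Pone,\ t\ge0.
$$
\end{theorem}

\begin{remark}\label{r:compare}
These two theorems contain \cite[Theorems 1.2, 1.4 and 1.5]{LMW}. The hypotheses of each of those results give $J(r)\ge cr^{-\alpha}$ for small $r$, with $c,\alpha>0$, and hence $\nuac(\R^d)=\infty$ by Lemma \ref{l:ac}. Our condition $\nuac(\R^d)>K$ is weaker, and compound Poisson noise can satisfy it. The conditions on the drift compare as follows, in the notation of \cite{LMW}.
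\begin{itemize}
\item[(i)] For their Theorem 1.2, take $K=K_{1,b_1}$, $\lambda=K_{2,b_1}$, $A=(K+\lambda)r_{b_1}^2$ and $\eta=K_{\tilde b_2}$. The second moment of $\mu_0$ is assumed in the paragraph preceding that theorem and is used in its proof.
\item[(ii)] For their Theorem 1.4, (E-i) holds with $K=K_1$ and $\eta=K_3$. Taking $y=0$ in their hypothesis gives $\langle b(x,\delta_0),x\rangle\le(K_1+K_2)l_0^2-K_2|x|^2+C_1|x|$, which implies (E-ii).
\item[(iii)] For their Theorem 1.5, restrict to $K_2\le1$ and $B_0\le\lambda/2$. Then (E-i) holds with $K=K_1+1$ and $\eta=K_3$, and (E-ii) holds with $\lambda/4$ in place of $\lambda$ and with $A$ depending only on $b_1$ and $\lambda$. Continuity of $b$ is part of the standing Assumption (H) under which that theorem is proved.
\end{itemize}
\end{remark}

In \cite{LMW} these results need a second coupling, whose existence is obtained from a nonlinear martingale problem. Here they follow by perturbation from one Lipschitz estimate for the linear equation. That estimate comes from an inequality of Doeblin--Fortet type \cite{DF}; see \cite{HM08} for the use of such inequalities with Wasserstein distances. The perturbation steps follow a familiar pattern. Compare \cite{But} for ergodicity, and \cite{Hua,SS} for the passage from finite time estimates to uniform ones.

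Section \ref{s:sde} contains the complete proof of Theorem \ref{t:sde}. Section \ref{s:mv} proves the Lipschitz estimate and Theorem \ref{t:mv}, and Section \ref{s:chaos} proves Theorem \ref{t:chaos}.

\section{Exponential convergence for SDEs}\label{s:sde}

We let the drift depend on time. This changes nothing in the proof and will be useful later. Thus we consider
\begin{equation}\label{e:tsde}
dX_t=b(t,X_t)\,dt+dZ_t,\quad t\ge s,\qquad X_s=x,
\end{equation}
with $b$ measurable, under the following conditions.

\medskip
\noindent{\bf Assumption (A)} {\it There are $K,A\ge0$ and $\lambda>0$ such that, for all $t,x,y$:
\begin{itemize}
\item[(i)] $\langle b(t,x)-b(t,y),x-y\rangle\le K|x-y|^2$;
\item[(ii)] $\langle b(t,x),x\rangle\le A-\lambda|x|^2$;
\item[(iii)] $\int_{\{|z|\ge1\}}|z|\,\nu(dz)<\infty$, and $\nu(dz)\ge\rho(z)\,dz$ for some function $\rho\ge0$ with $m:=\int\rho(z)\,dz\in(0,\infty)$.
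\end{itemize}}

We suppose that \eqref{e:tsde} has a strong solution for each $(s,x)$. This is automatic if $b$ is locally bounded and continuous in $x$, because $X-Z$ then solves a Carath\'eodory ODE, which does not explode by (i). Solutions are pathwise unique by \eqref{e:sync} below, and we write $P_{s,t}$ for their transition kernels. Put
$$
V(x)=\sqrt{1+|x|^2},\qquad \|\sigma\|_V=\int V\,d|\sigma|.
$$
Since $V(x)\ge\max\{1,|x|\}$, the distance $\|\mu_1-\mu_2\|_V$ dominates both $\|\mu_1-\mu_2\|_{\var}$ and $W_1(\mu_1,\mu_2)$.

\begin{theorem}\label{t:harris}
Under Assumption {\bf(A)} there are $C,\gamma>0$, depending only on $K,A,\lambda,\rho$ and the law of $Z$, such that
$$
\|\mu_1P_{s,t}-\mu_2P_{s,t}\|_V\le Ce^{-\gamma(t-s)}\|\mu_1-\mu_2\|_V,\qquad \mu_1,\mu_2\in\Pone,\ t\ge s.
$$
\end{theorem}

\subsection{The first-jump formula}\label{ss:basic}

We use three standard facts.

First, let $X$ and $\bar X$ be driven by the same noise, with drifts $b(r,X_r)$ and $b(r,\bar X_r)+e_r$. Then $X-\bar X$ is absolutely continuous, and (A)(i) gives $\frac{d}{dr}|X_r-\bar X_r|\le K|X_r-\bar X_r|+|e_r|$ almost everywhere. Hence
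\begin{equation}\label{e:sync}
|X_t-\bar X_t|\le e^{K(t-s)}\Big(|X_s-\bar X_s|+\int_s^t|e_r|\,dr\Big).
\end{equation}

Second, write $Z=Z'+Z''$, where $Z''$ is a compound Poisson process with L\'evy measure $\rho(z)\,dz$ and $Z'$ is an independent L\'evy process. Let $\tau$ be the first jump time of $Z''$ after $s$, and $\xi$ the size of this jump. The pair $(\tau,\xi)$ is independent of $Z'$ and has density $e^{-m(r-s)}\rho(z)$ on $(s,\infty)\times\R^d$. Let $Y^x$ solve \eqref{e:tsde} with $Z'$ in place of $Z$. This solution exists, since $X$ conditioned on $\{\tau>t\}$ provides one on $[s,t]$. Set
$$
Q_{s,r}f(x)=\Ee f(Y^x_r),\qquad \mathcal Rf(x)=\int f(x+z)\rho(z)\,dz.
$$
Before time $\tau$ we have $X=Y^x$. Given $(\tau,\xi)=(r,z)$, the process $X$ restarts at time $r$ from $Y^x_r+z$ with fresh noise. Therefore, for measurable $f\ge0$,
\begin{equation}\label{e:duhamel}
P_{s,t}f=e^{-m(t-s)}Q_{s,t}f+\int_s^te^{-m(r-s)}\,Q_{s,r}\mathcal RP_{r,t}f\,dr.
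\end{equation}

Third, (A)(ii) gives $\langle b(t,x),\nabla V(x)\rangle\le A+\lambda-\lambda V(x)$. The generators of $Z$ and $Z'$ map $V$ to bounded functions, because $\nabla V$ and $\nabla^2V$ are bounded and $\int(|z|^2\wedge|z|)\,\nu(dz)<\infty$. So there is $B\ge1$ such that the generators of $X$ and of $Y^x$ both satisfy $L_tV\le\lambda B-\lambda V$. It\^o's formula, localization and Fatou's lemma yield
\begin{equation}\label{e:lyap}
P_{s,t}V\le e^{-\lambda(t-s)}V+B,\qquad Q_{s,t}V\le e^{-\lambda(t-s)}V+B.
\end{equation}
In particular, both are at most $(1+B)V$.

\subsection{Convergence in weighted total variation}

The following lemma is the main step.

\begin{lemma}\label{l:doeblin}
For every $R>0$ there are $T\ge0$ and $h\in(0,1]$, depending only on $R,K,\rho$, such that
$$
\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|_{\var}\le2-2h\qquad\text{for }|x-y|\le R,\ t-s\ge T.
$$
\end{lemma}

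\begin{proof}
Translation is continuous in $L^1$, so there is $\kappa>0$ with
$$
\int\rho(z)\wedge\rho(z+a)\,dz\ge m/2\qquad\text{for }|a|\le2\kappa.
$$
It suffices to find, for each integer $k\ge0$, numbers $T_k\ge0$ and $h_k>0$ such that
\begin{equation}\label{e:induct}
P_{s,t}f(x)+P_{s,t}(1-f)(y)\ge h_k
\end{equation}
whenever $0\le f\le1$, $|x-y|\le k\kappa$ and $t-s\ge T_k$. For $k=0$, take $T_0=0$ and $h_0=1$.

Suppose that \eqref{e:induct} holds for $k$, and choose $\delta>0$ with $e^{K\delta}(k+1)\le k+2$. Let $|x-y|\le(k+1)\kappa$, $t-s\ge T_k+\delta$ and $r\in[s,s+\delta]$. By \eqref{e:sync}, the points $u=Y^x_r$ and $v=Y^y_r$ satisfy $|u-v|\le(k+2)\kappa$. Hence there is $a$ with $|a|\le2\kappa$ and $|u-(v+a)|\le k\kappa$. Shifting the variable by $a$ in the second integral, and applying \eqref{e:induct} to the points $u+z$ and $v+a+z$, we get
\begin{align*}
&\mathcal RP_{r,t}f(u)+\mathcal RP_{r,t}(1-f)(v)\\
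&\qquad\ge\int\big[P_{r,t}f(u+z)+P_{r,t}(1-f)(v+a+z)\big]\,\big(\rho(z)\wedge\rho(z+a)\big)\,dz\ \ge\ \frac{mh_k}{2}.
\end{align*}
Take expectations and insert the result in \eqref{e:duhamel}, keeping only the integral over $[s,s+\delta]$. This gives \eqref{e:induct} for $k+1$, with $T_{k+1}=T_k+\delta$ and $h_{k+1}=h_k(1-e^{-m\delta})/2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:harris}$]
Take $T$ and $h$ from Lemma \ref{l:doeblin} with $R=8B$, and enlarge $T$ so that $e^{-\lambda T}\le1/4$. Let $P=P_{s,s+T}$, $\beta=h/(2B)$ and $\|\sigma\|_*=\int(1+\beta V)\,d|\sigma|$. Given $x,y$, put $D=V(x)+V(y)\ge|x-y|$. By \eqref{e:lyap},
$$
\|P(x,\cdot)-P(y,\cdot)\|_*\le\|P(x,\cdot)-P(y,\cdot)\|_{\var}+h+\beta D/4.
$$
If $D\le8B$, the right-hand side is at most $2-h+\beta D/4$ by the lemma. If $D>8B$, then $2h<\beta D/2$, and it is at most $2+h+\beta D/4\le2-h+3\beta D/4$. In both cases
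\begin{equation}\label{e:twopoint}
\|P(x,\cdot)-P(y,\cdot)\|_*\le(1-h/4)\big(2+\beta V(x)+\beta V(y)\big).
\end{equation}
Let $\sigma=\mu_1-\mu_2\ne0$. Its positive and negative parts have the same mass $c$, and
$$
\sigma P=\frac1c\iint\big(P(x,\cdot)-P(y,\cdot)\big)\,\sigma_+(dx)\,\sigma_-(dy).
$$
Integrating \eqref{e:twopoint} therefore gives $\|\sigma P\|_*\le(1-h/4)\|\sigma\|_*$. Iterate this over consecutive intervals of length $T$. The remaining shorter interval costs a factor of at most $1+B$ by \eqref{e:lyap}, and the norms $\|\cdot\|_*$ and $\|\cdot\|_V$ are equivalent. The theorem follows.
\end{proof}

It remains to relate $J$ to (A)(iii).

\begin{lemma}\label{l:ac}
For every $r>0$ we have $J(r)\le\nuac(\R^d)$.
\end{lemma}

\begin{proof}
Let $N$ be a Lebesgue null Borel set carrying the singular part of $\nu$. By Fubini's theorem $\int\nu(N-x)\,dx=0$, so $\nu(N-x)=0$ for some $x$ with $|x|\le r$. For this $x$,
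\[
\big(\nu\wedge(\delta_x*\nu)\big)(\R^d)\le\nu(\R^d\setminus N)+\nu(N-x)=\nuac(\R^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:sde}$]
Condition (A)(i) is \eqref{e:osl}. Taking $y=0$ in \eqref{e:osl} and using \eqref{e:conf} gives (A)(ii) with $A=(K+\lambda)R_0^2+|b(0)|R_0$. By Lemma \ref{l:ac} we have $\nuac\ne0$, which gives (A)(iii).

By Theorem \ref{t:harris}, for large $T$ the map $\mu\mapsto\mu P_T$ is a strict contraction of the complete space $(\Pone,\|\cdot\|_V)$. Let $\pi$ be its fixed point. Each $\pi P_t$ is also a fixed point, so $\pi$ is invariant. Applying Theorem \ref{t:harris} to $\delta_x$ and $\pi$ gives
$$
\|P_t(x,\cdot)-\pi\|_V\le Ce^{-\gamma t}\big(V(x)+\pi(V)\big),
$$
and both bounds follow. If $\pi'$ is any invariant probability measure and $f$ is bounded and measurable, then $\pi'(f)=\pi'(P_tf)\to\pi(f)$ by dominated convergence. Thus $\pi'=\pi$.
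\end{proof}

\begin{remark}
A contractive coupling must control the distance between the two copies when an attempt to bring them together fails. This is the purpose of the compensating jumps and the concave function in \cite{LW,LMW}. Lemma \ref{l:doeblin} discards the failed attempts. It can do so because the bound \eqref{e:lyap} concerns each copy separately.
\end{remark}

\section{Exponential convergence for McKean--Vlasov SDEs}\label{s:mv}

\subsection{A Lipschitz estimate for the linear equation}

In order to perturb the drift we need a version of Theorem \ref{t:harris} that vanishes linearly on the diagonal.

\begin{proposition}\label{p:lip}
Suppose that Assumption {\bf(A)} holds with $m>K$. There are $C,\gamma>0$, depending only on $K,A,\lambda,\rho$ and the law of $Z$, such that for all $x,y$ and $t\ge s$,
$$
W_1\big(P_{s,t}(x,\cdot),P_{s,t}(y,\cdot)\big)\le Ce^{-\gamma(t-s)}(1\wedge|x-y|)\big(V(x)+V(y)\big).
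$$
\end{proposition}

\begin{proof}
Define the seminorm
$$
[g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|\,(V(x)+V(y))}.
$$
By \eqref{e:sync} and \eqref{e:lyap},
\begin{equation}\label{e:Q}
[Q_{s,r}g]\le(1+B)e^{K(r-s)}[g].
\end{equation}
We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{e:DF}
[\mathcal Rg]\le\varepsilon[g]+C_\varepsilon\sup_x\frac{|g(x)-g(0)|}{V(x)}.
\end{equation}
We may assume that $g(0)=0$. Choose $q\in C_c^\infty(\R^d)$ with $\int(1+|z|)|\rho-q|\,dz\le\varepsilon$. Since $V(x+z)\le(1+|z|)V(x)$, the function $x\mapsto\int g(x+z)(\rho-q)(z)\,dz$ has seminorm at most $\varepsilon[g]$. The function $x\mapsto\int g(x+z)q(z)\,dz$ has gradient $-\int g(x+z)\nabla q(z)\,dz$. Its norm is at most $C_\varepsilon V(x)\sup(|g|/V)$, where $C_\varepsilon=\int(1+|z|)|\nabla q|\,dz$. As $V\le V(x)+V(y)$ on the segment from $x$ to $y$, this proves \eqref{e:DF}.

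Now fix $t$ and a $1$-Lipschitz function $f$, and put $u_s=P_{s,t}f$. By Theorem \ref{t:harris},
\begin{equation}\label{e:far}
|u_s(x)-u_s(y)|\le C_0e^{-\gamma(t-s)}\big(V(x)+V(y)\big).
\end{equation}
Decrease $\gamma$ so that $\theta:=m-K-\gamma>0$. The number $\Lambda=\sup_{0\le s\le t}e^{\gamma(t-s)}[u_s]$ is finite, because $u_s$ is $e^{K(t-s)}$-Lipschitz by \eqref{e:sync}. Formula \eqref{e:duhamel} applies to $f$ by \eqref{e:lyap}. Combined with \eqref{e:Q}--\eqref{e:far}, it gives
$$
e^{\gamma(t-s)}[u_s]\le(1+B)\Big(e^{-\theta(t-s)}+\int_s^te^{-\theta(r-s)}(\varepsilon\Lambda+2C_0C_\varepsilon)\,dr\Big).
$$
With $\varepsilon=\theta/(2+2B)$ we obtain $\Lambda\le\Lambda/2+(1+B)(1+2C_0C_\varepsilon/\theta)$. Hence $\Lambda$ is bounded uniformly in $t$ and $f$. This proves the assertion for $|x-y|\le1$, and \eqref{e:far} proves it for $|x-y|>1$.
\end{proof}

If the drift is contractive at large distances, the weight can be removed by moving the origin.

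\begin{corollary}\label{c:w1}
Let $b(t,x)$ be measurable, locally bounded and continuous in $x$. Suppose that each $b(t,\cdot)$ satisfies \eqref{e:infty} and that {\rm(A)(iii)} holds with $m>K$. Then, with $C$ and $\gamma$ as in Proposition $\ref{p:lip}$,
$$
W_1\big(P_{s,t}(x,\cdot),P_{s,t}(y,\cdot)\big)\le3Ce^{-\gamma(t-s)}|x-y|.
$$
\end{corollary}

\begin{proof}
We may take $s=0$. Let $\dot\varphi_t=b(t,\varphi_t)$ with $\varphi_0=y$. The process $X_t-\varphi_t$ solves \eqref{e:tsde} with drift $b(t,\cdot+\varphi_t)-b(t,\varphi_t)$, which satisfies (A)(i) and (A)(ii) by \eqref{e:infty}. Apply Proposition \ref{p:lip} to this drift and the starting points $x-y$ and $0$. It remains to note that $W_1$ is translation invariant and that $(1\wedge|z|)(V(z)+1)\le3|z|$.
\end{proof}

For time-independent drifts this conclusion is proved in \cite[Theorem 1.1(a)]{LW}, under a growth condition on $J$ at zero which forces $\nu$ to be infinite.

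\subsection{Convergence in $W_1$ for the nonlinear equation}\label{ss:mv}

Assume (E-i)--(E-iii), and fix $\rho$ as in (A)(iii) with $m>K$. Dividing the inequality in (E-i) by $|x-y|$ and letting $y\to x$ from an arbitrary direction gives
\begin{equation}\label{e:lipmu}
|b(x,\mu)-b(x,\mu')|\le\eta W_1(\mu,\mu').
\end{equation}

Given a measurable flow $(\mu_t)$ with locally bounded first moments, solve \eqref{e:tsde} with drift $b(x,\mu_t)$ and an initial law in $\Pone$. Let $(\hat\mu_t)$ be the resulting laws. Comparing with the drift $b(\cdot,\delta_0)$ through \eqref{e:sync} shows that they also have locally bounded first moments. For two such flows, \eqref{e:sync} and \eqref{e:lipmu} give
$$
W_1(\hat\mu_t,\hat\mu'_t)\le e^{Kt}\Big(W_1(\hat\mu_0,\hat\mu'_0)+\eta\int_0^tW_1(\mu_r,\mu'_r)\,dr\Big).
$$
By Picard iteration, \eqref{e:mv} has a unique solution for each $\mu_0\in\Pone$. The maps $S_t\mu_0=\mu_t$ form a semigroup, and each is $W_1$-continuous by Gronwall's inequality.

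\begin{proof}[Proof of Theorem $\ref{t:mv}$]
(i) Let $\eta\le\lambda/2$, and let $B$ be the constant of Subsection \ref{ss:basic} for the drift $b(\cdot,\delta_0)$. By \eqref{e:lipmu}, the generator of a solution satisfies $L_tV\le\lambda B-\lambda V+\frac\lambda2\mu_t(V)$. It\^o's formula shows that $g(t)=e^{\lambda t}(\mu_t(V)-2B)$ satisfies $g(t)\le g(0)+\frac\lambda2\int_0^tg(r)\,dr$. By Gronwall's inequality,
\begin{equation}\label{e:moment}
\mu_t(V)\le2B+e^{-\lambda t/2}\big(\mu_0(V)-2B\big).
\end{equation}
Put $M=2B+1$ and $\mathscr M=\{\mu:\mu(V)\le M\}$. This set is closed in $\Pone$, contains $\delta_0$, and is mapped into itself by every $S_t$. For $\mu_0\in\mathscr M$ we have
$$
\langle b(x,\mu_t),x\rangle\le A-\lambda|x|^2+\tfrac\lambda2M|x|\le A+\tfrac\lambda8M^2-\tfrac\lambda2|x|^2.
$$
Thus \eqref{e:lyap}, Theorem \ref{t:harris} and Proposition \ref{p:lip} apply to the drift $b(x,\mu_t)$, with constants independent of $\eta\le\lambda/2$ and of $\mu_0\in\mathscr M$. The constants below have the same independence. We may assume that $\gamma\le\lambda$.

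(ii) Let $\mu_0,\bar\mu_0\in\mathscr M$ and $w(t)=W_1(\mu_t,\bar\mu_t)$. Let $P$ and $\bar P$ be the kernels for the drifts $b(x,\mu_t)$ and $b(x,\bar\mu_t)$. Since $\mu_t=\mu_0P_{0,t}$ and $\bar\mu_t=\bar\mu_0\bar P_{0,t}$, Theorem \ref{t:harris} gives
$$
w(t)\le Ce^{-\gamma t}+W_1(\delta_0P_{0,t},\delta_0\bar P_{0,t}).
$$
Take a $1$-Lipschitz function $f$ and a partition $0=t_0<\dots<t_N=t$ with steps of length at most $1$. Then
$$
\bar P_{0,t}f-P_{0,t}f=\sum_{k=1}^N\bar P_{0,t_{k-1}}\Delta_k,\qquad
\Delta_k=(\bar P_{t_{k-1},t_k}-P_{t_{k-1},t_k})P_{t_k,t}f.
$$
Start both linear equations from $x$ at time $t_{k-1}$, with the same noise. By \eqref{e:sync} and \eqref{e:lipmu}, the solutions at time $t_k$ are at most $\eta e^K\int_{t_{k-1}}^{t_k}w(r)\,dr$ apart. This bound is deterministic, so Proposition \ref{p:lip} and \eqref{e:lyap} give
$$
|\Delta_k(x)|\le C\eta\,V(x)\,e^{-\gamma(t-t_k)}\int_{t_{k-1}}^{t_k}w(r)\,dr.
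$$
Since $\bar P_{0,t_{k-1}}V(0)\le C$, summing over $k$ yields
$$
w(t)\le C_1e^{-\gamma t}+C_1\eta\int_0^te^{-\gamma(t-r)}w(r)\,dr.
$$
For $\eta\le\eta^*:=\min\{\lambda/2,\gamma/(2C_1)\}$, Gronwall's inequality gives
\begin{equation}\label{e:diam}
W_1(S_t\mu_0,S_t\bar\mu_0)\le C_1e^{-\gamma t/2},\qquad\mu_0,\bar\mu_0\in\mathscr M.
\end{equation}

(iii) Applying \eqref{e:diam} to $\delta_0$ and $S_r\delta_0$ shows that $S_t\delta_0$ is Cauchy as $t\to\infty$. Its limit $\pi\in\mathscr M$ is invariant, because each $S_r$ is continuous.

Let $\mu_0\in\Pone$ and $t_*=(2/\lambda)\log\mu_0(V)$. By \eqref{e:moment}, $\mu_{t_*}\in\mathscr M$. For $t\ge t_*$, \eqref{e:diam} and $\gamma\le\lambda$ give
$$
W_1(\mu_t,\pi)\le C_1e^{-\gamma(t-t_*)/2}\le C_1\mu_0(V)e^{-\gamma t/2}.
$$
For $t\le t_*$, \eqref{e:moment} gives $W_1(\mu_t,\pi)\le\mu_t(V)+M\le2M\mu_0(V)e^{-\lambda t/2}$. This proves the stated bound, which also implies that $\pi$ is unique in $\Pone$.
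\end{proof}

\section{Propagation of chaos}\label{s:chaos}

On each time interval of a fixed length we combine the classical estimate of Sznitman \cite{Szn} with Corollary \ref{c:w1}. The system \eqref{e:ps} is well posed, since its drift is continuous and one-sided Lipschitz on $(\R^d)^n$.

\begin{proof}[Proof of Theorem $\ref{t:chaos}$]
(i) Fix $\rho$ as in (A)(iii) with $m>K$. Let $\eta\le\eta_0:=\min\{\lambda/4,(m-K)/2\}$ and put $K'=K+\eta_0<m$. Then $b(x,\mu)$ satisfies (E-i) and (E-ii), with $K'$ and $\lambda/2$ in place of $K$ and $\lambda$, and with a larger $A$. By Subsection \ref{ss:mv}, equation \eqref{e:mv} is well posed, and \eqref{e:moment} gives $\sup_t\mu_t(V)<\infty$.

Let $P_{s,t}$ be the kernels for the drift $b(t,x)=b(x,\mu_t)$. This drift satisfies \eqref{e:infty} with constants $K'$, $A$ and $\lambda/2$, and $\sup_t|b(t,0)|<\infty$. Hence $\langle b(t,x),x\rangle\le c-\frac\lambda4|x|^2$ for some $c$. By (P-iii), the generator of $Z$ maps $|x|^2$ to a function of at most linear growth. It\^o's formula therefore gives
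$$
M_2:=\sup_{t\ge0}\Big(\int|x|^2\,\mu_t(dx)\Big)^{1/2}<\infty.
$$

Give $(\R^d)^n$ the norm $\|x\|=\frac1n\sum_i|x_i|$, and let $\mathcal W$ be the corresponding $L^1$-Wasserstein distance. Applying Corollary \ref{c:w1} to a Lipschitz test function, one coordinate at a time, we obtain
\begin{equation}\label{e:tensor}
\mathcal W\big(\Pi P_{s,t}^{\otimes n},\Pi'P_{s,t}^{\otimes n}\big)\le C_2e^{-\gamma(t-s)}\,\mathcal W(\Pi,\Pi')
\end{equation}
for all laws $\Pi,\Pi'$ with finite first moment. Here $C_2$ and $\gamma$ do not depend on $n$, $\eta$ or $\mu_0$. Fix $T>0$ with $C_2e^{-\gamma T}\le1/4$.

(ii) The drift of the $i$-th particle in \eqref{e:ps} is $b(r,X^i_r)+G^i_r(X_r)$, where
$$
G^i_r(x)=\frac1n\sum_{j=1}^n\Big(b_2(x_i,x_j)-\int b_2(x_i,y)\,\mu_r(dy)\Big).
$$
By (P-ii), $G_r=(G^1_r,\dots,G^n_r)$ is $3\eta$-Lipschitz for $\|\cdot\|$. Under $\mu_r^{\otimes n}$, the summand with index $j\ne i$ is centred given all coordinates other than $x_j$. So the $n$ summands are orthogonal in $L^2$, and each has second moment at most $2\eta^2M_2^2$. Thus
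\begin{equation}\label{e:lln}
\int\|G_r\|\,d\mu_r^{\otimes n}\le\sqrt2\,\eta M_2n^{-1/2}.
\end{equation}

(iii) Let $\Pi_t$ be the law of the particle system and $w(t)=\mathcal W(\Pi_t,\mu_t^{\otimes n})$. Fix $s$ with $w(s)<\infty$, and let $(\zeta,\bar\zeta)$ be an optimal coupling of $\Pi_s$ and $\mu_s^{\otimes n}$. Starting at time $s$, we drive three systems by the same noises, independent of $(\zeta,\bar\zeta)$. The first is the particle system $X$ started from $\zeta$. The other two, $\widetilde X$ and $\bar X$, have drift $b(t,\cdot)$ in each coordinate and start from $\zeta$ and $\bar\zeta$. Their laws at time $t$ are $\Pi_sP_{s,t}^{\otimes n}$ and $\mu_t^{\otimes n}$.

For $s\le r\le t\le s+T$, \eqref{e:sync} and the Lipschitz bound on $G_r$ give
\begin{align*}
\|X_t-\widetilde X_t\|&\le e^{K'T}\int_s^t\|G_r(X_r)\|\,dr,\\
\|G_r(X_r)\|&\le3\eta\|X_r-\widetilde X_r\|+3\eta e^{K'T}\|\zeta-\bar\zeta\|+\|G_r(\bar X_r)\|.
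\end{align*}
Apply Gronwall's inequality pathwise, take expectations and use \eqref{e:lln}. This yields
$$
\Ee\|X_t-\widetilde X_t\|\le C_3\eta\big(w(s)+M_2n^{-1/2}\big),
$$
where $C_3$ depends only on $K'$, $T$ and $\eta_0$.

Let $\eta\le\eta^*:=\min\{\eta_0,1/(4C_3)\}$. By the triangle inequality and \eqref{e:tensor},
\begin{equation}\label{e:step}
w(t)\le\big(C_2e^{-\gamma(t-s)}+\tfrac14\big)w(s)+M_2n^{-1/2},\qquad s\le t\le s+T.
\end{equation}
We have $w(0)\le W_1(\mu_0,\mu_0^n)<\infty$. Taking $t=s+T$ and iterating gives
$$
w(kT)\le2^{-k}W_1(\mu_0,\mu_0^n)+2M_2n^{-1/2},\qquad k\ge0,
$$
and \eqref{e:step} with $s=kT$ covers the intermediate times. Finally, all one-particle marginals of $\Pi_t$ equal $\mu_t^n$, so $W_1(\mu_t,\mu_t^n)\le w(t)$. The theorem follows, with rate $(\log2)/T$.
\end{proof}

\end{document}
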